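\documentclass[11pt,english]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ps}{2^{[n]}}
\newcommand{\sm}{\setminus}
\newcommand{\boxpr}{\,\square\,}

\begin{document}

\title{\vspace{-0.85cm} A stronger lower bound for saturated families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
A family of subsets of $[n]$ is \emph{$s$-saturated} if it is maximal among the families without $s$ pairwise disjoint members. Erd\H{o}s and Kleitman conjectured in 1974 that such a family has at least $(1-2^{-(s-1)})2^n$ members. Buci\'c, Letzter, Sudakov and Tran proved the lower bound $(1-1/s)2^n$. For fixed $s\ge3$, Ge, Wang and Xu recently obtained $(1-1/s+\Omega(\log n/n))2^n$.

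We improve the second-order term by a power of $n$. For every fixed $s\ge 8$, an $s$-saturated family has at least $(1-1/s+n^{-1/3-o(1)})2^n$ members. The same holds with the exponent $1/3$ replaced by $3/8$ for $4\le s\le 7$, and by $2/5$ for $s=3$. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, let $\ps$ be its power set, and put $\overline A=[n]\sm A$. Every maximal intersecting family in $\ps$ contains exactly one of $A$ and $\overline A$ for each $A$, and so has exactly $2^{n-1}$ members. Once we forbid three or more pairwise disjoint sets instead of two, maximal families come in different sizes, and it is not known how small they can be.

A family $\F\subseteq\ps$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, while every family that properly contains it does. (The $s$ members need not be distinct, so $\emptyset\notin\F$.) The sets that meet $[s-1]$ form such a family, and Erd\H{o}s and Kleitman predicted that there is no smaller one.

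\begin{conj}[Erd\H{o}s, Kleitman \cite{ek}]\label{conj:main}
Every $s$-saturated family $\F\subseteq\ps$, where $2\le s\le n$, satisfies $|\F|\ge(1-2^{-(s-1)})2^n$.
\end{conj}

For over forty years the best lower bound was $2^{n-1}$; see the survey of Frankl and Tokushige \cite{ft}. Buci\'c, Letzter, Sudakov and Tran \cite{blst} then proved that $|\F|\ge(1-1/s)2^n$. They deduced this from a theorem about $s$ possibly different families, which is tight, so any improvement has to exploit the fact that the $s$ families coincide. They remarked that a term of order $2^n\log n/n$ can be gained in this way. Such a gain was recently established by Ge, Wang and Xu \cite{gwx}, who used the Kahn--Kalai--Linial theorem to show that
\[
|\F|\ge\Bigg(1-\frac{1}{s+(s-2)\frac{\log n}{2\sqrt5\,n}}\Bigg)2^n .
\]
Our main result makes the gain larger by a power of $n$.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds for all $3\le s\le n$. If $\F\subseteq\ps$ is $s$-saturated, then
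\[
|\F|\ge\Big(1-\frac{1-c_0\Delta}{s}\Big)2^n,
\qquad\text{where}\quad
\Delta=\begin{cases}
n^{-2/5}(\log n)^{-1/10} & \text{if } s=3,\\
n^{-3/8}(\log n)^{-1/8} & \text{if } 4\le s\le 7,\\
\min\big\{1,\ s^{2/3}n^{-1/3}(\log n)^{-1/6}\big\} & \text{if } s\ge 8.
\end{cases}
\]
\end{thm}

In this notation, the bound of \cite{gwx} corresponds to $\Delta=\log n/n$.

Let us outline the proof for fixed $s$. Suppose that $\F$ nearly attains the bound of \cite{blst}, and let $\F_j$ consist of the sets that contain $j$ pairwise disjoint members of $\F$. The first step is algebraic. By running the polynomial argument of \cite{blst} over a field of suitable characteristic, we show that each $\F_j$ has a small boundary, in a certain weighted sense. This forces $\F_j$ to have a large total influence, and it also limits its sensitivity to noise. On its own, this step cannot gain more than $n^{-1/2}$, which is the order of the weighted boundary of a Hamming ball.

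To get past $n^{-1/2}$ we let a random set grow, and follow the largest number of disjoint members of $\F$ inside it. A biased form of an inequality of Talagrand implies that this number must often rise by a large amount almost at once. The van den Berg--Kesten inequality, applied after conditioning on a noisy copy of the random set, shows that such jumps cannot be that common.

We now state these two inequalities. For increasing families $\A,\B\subseteq\ps$, their \emph{disjoint occurrence} $\A\boxpr\B$ is the family of all unions $A\cup B$ with $A\in\A$, $B\in\B$ and $A\cap B=\emptyset$.

\begin{thm}[van den Berg, Kesten \cite{bk}]\label{thm:bk}
Let $\A,\B\subseteq\ps$ be increasing, and let $X$ be a random set that contains the elements of $[n]$ independently, with arbitrary probabilities. Then $\Prob(X\in\A\boxpr\B)\le\Prob(X\in\A)\,\Prob(X\in\B)$.
\end{thm}

\begin{thm}[Talagrand \cite{tal94}; see also \cite{blst}]\label{thm:tal}
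If $\A,\B\subseteq\ps$ are increasing, then $|\A\boxpr\B|\le|\{X\in\A:\overline X\in\B\}|$.
\end{thm}

General lower bounds for the gap in Theorem~\ref{thm:bk}, in terms of influences, were recently given by Tesio \cite{tesio}. We do not use them here.

\section{The proof}

Logarithms are natural, and all constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$, and set $X_p=\{i:U_i\le p\}$. We write $\mu(\A)=|\A|/2^n$.

A \emph{boundary edge} of an increasing family $\A$ is a pair $\{X,X\sm\{i\}\}$ with $X\in\A$ and $X\sm\{i\}\notin\A$. Its \emph{direction} is $i$. Let $\deg(X)$ be the number of boundary edges that contain $X$, and define
\[
\lambda(\A)=2^{-n}\sum_{X\subseteq[n]}\deg(X),
\qquad
\beta(\A)=2^{-n}\sum_{\{X,Y\}}\frac{1}{\max\{\deg(X),\deg(Y)\}},
\]
where the second sum is over the boundary edges. Thus $\lambda(\A)$ is the total influence of $\A$. The function $u(p)=\Prob(X_p\in\A)$ satisfies
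\begin{equation}\label{eq:deriv}
u'(p)=\E\deg(X_p),\qquad u'(1/2)=\lambda(\A)\le\sqrt n,\qquad |u''(p)|\le 8n\ \text{ for } p\in[1/4,3/4].
\end{equation}
The first statement is the Margulis--Russo formula (see \cite{od}). For the other two, let $f$ be the indicator of $X_p\in\A$ and let $\xi_i=(\mathbf 1_{i\in X_p}-p)/(p(1-p))$. Then $u'(p)=\E[(f-1/2)\sum_i\xi_i]$ and $u''(p)=\E[f\sum_{i\ne j}\xi_i\xi_j]$, and both bounds follow from the Cauchy--Schwarz inequality.

Fix an $s$-saturated family $\F\subseteq\ps$, where $3\le s\le n$. By maximality, $\F$ is increasing. Let $\F_j$ be the family of sets that contain $j$ pairwise disjoint members of $\F$. Then
\[
\ps=\F_0\supseteq\F_1=\F\supseteq\F_2\supseteq\ldots\supseteq\F_s=\emptyset
\qquad\text{and}\qquad \F_i\boxpr\F_j=\F_{i+j}.
\]
As observed in \cite{blst}, saturation gives
\begin{equation}\label{eq:dual}
A\notin\F\quad\Longleftrightarrow\quad\overline A\in\F_{s-1}.
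\end{equation}
Write $u_j(p)=\Prob(X_p\in\F_j)$, $\lambda_j=\lambda(\F_j)$ and $\beta_j=\beta(\F_j)$. By \eqref{eq:dual} we have $\lambda_1=\lambda_{s-1}$ and $\beta_1=\beta_{s-1}$. Finally, put
\[
g=1-\mu(\F)=\mu(\F_{s-1}),\qquad \gamma=1-sg,\qquad e_j=\mu(\F_j\sm\F_{j+1})-g .
\]
Then $e_0=e_{s-1}=0$ and $e_0+\ldots+e_{s-1}=\gamma$. Theorem~\ref{thm:main} asserts that $\gamma\ge c_0\Delta$.

We begin with the algebraic step. The polynomials below are those of \cite{blst}, where one polynomial is used for each set and each class. Using several of them for the same set is an idea that also appears in \cite{gwx}. Here we choose the field so that their leading terms cancel.

\begin{lem}\label{lem:rank}
For $2\le j\le s-1$ we have $e_{j-1}\ge\beta_j/2$. In particular, all the $e_j$ are non-negative, and $\beta_1+\ldots+\beta_{s-1}\le4\gamma$.
\end{lem}

\begin{proof}
Let $\LL=\{Y\in\F_{j-1}:\overline Y\in\F\}$. By \eqref{eq:dual}, $\LL=\F_{j-1}\sm\F_{s-1}$, and hence $|\LL|=|\F_j|+e_{j-1}2^n$. Work over a field whose characteristic is a prime divisor of $j$, and identify sets with their indicator vectors. The monomials $P_S=\prod_{i\in S}x_i$ form a basis of the space of functions on $\{0,1\}^n$. Let $V$ be the subspace of functions that vanish outside $\LL$, so that $\dim V=|\LL|$.

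For every $X\in\F_j$ fix a partition $X=A_1\cup\ldots\cup A_j$ into members of $\F$, and define
\[
Q_{X,h}=\prod_{i\in X\sm A_h}x_i\cdot\prod_{i\in A_h}(x_i-1)\qquad(h\in[j]).
\]
If $Q_{X,h}(Y)\ne0$, then $Y\supseteq X\sm A_h$ and $\overline Y\supseteq A_h$, so $Y\in\LL$. Thus $Q_{X,h}\in V$. Up to terms of degree at most $|X|-2$, this polynomial equals $P_X-\sum_{i\in A_h}P_{X\sm\{i\}}$. Since $j=0$ in the field, $V$ also contains
\[
D_X=-\sum_{h=1}^jQ_{X,h}=\sum_{i\in X}P_{X\sm\{i\}}+(\text{terms of degree at most }|X|-2).
\]

Let $\pi$ be a permutation of $[n]$. Order the monomials $P_S$ first by degree. Within each degree, put those with $S\notin\F_j$ above those with $S\in\F_j$, and break the remaining ties according to the value of $\sum_{i\in S}2^{\pi(i)}$. The highest monomial of $Q_{X,1}$ is $P_X$. If $X$ lies on a boundary edge of $\F_j$, then the highest monomial of $D_X$ is $P_{X\sm\{i\}}$, where $i$ minimises $\pi(i)$ subject to $X\sm\{i\}\notin\F_j$.

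Call a boundary edge \emph{early} if its direction has the least $\pi$-value among the directions of all the boundary edges that meet it. No two early edges meet. So the polynomials $Q_{X,1}$ with $X\in\F_j$, together with the polynomials $D_X$ with $X$ the upper end of an early edge, have distinct highest monomials. They are therefore linearly independent, and there are at most $e_{j-1}2^n$ early edges.

If $\pi$ is uniformly random, then a boundary edge $\{X,Y\}$ is early with probability at least $1/(\deg(X)+\deg(Y))$. The expected number of early edges is thus at least $2^n\beta_j/2$, which proves the first statement. The second follows by summing over $j$ and using $\beta_1=\beta_{s-1}$.
\end{proof}

The next lemma converts a bound on $\beta$ into a bound on noise sensitivity. It is a variant of Talagrand's isoperimetric inequality \cite{tal93}, in the robust form due to Khot, Minzer and Safra \cite{kms}. The proof follows the random restriction method of Eldan, Kindler, Lifshitz and Minzer \cite{eklm}.

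\begin{lem}\label{lem:noise}
Let $\A\subseteq\ps$ be increasing. Let $X$ be a uniformly random set, and obtain $X'$ from it by flipping each coordinate independently with probability $\tau\le1/2$. Then
\[
\Prob(X\in\A,\ X'\notin\A)\le\sqrt{2\tau\lambda(\A)\beta(\A)}.
\]
In particular, $\mu(\A)(1-\mu(\A))\le\sqrt{\lambda(\A)\beta(\A)}$.
\end{lem}

\begin{proof}
Assign each boundary edge to an end of maximum degree, and let $w(X)$ be the number of edges assigned to $X$. By Cauchy--Schwarz, with the convention $0/0=0$,
\begin{equation}\label{eq:cs}
\E\sqrt{w(X)}\le\sqrt{\E\deg(X)\cdot\E\frac{w(X)}{\deg(X)}}=\sqrt{\lambda(\A)\beta(\A)}.
\end{equation}

Let $f$ be the indicator of $\A$, and let $h$ be its restriction to a subcube whose set of free coordinates is $T$. Write $W(h)=\sum_{i\in T}\hat h(\{i\})^2$ for the first-level Fourier weight of $h$, which is at most $1/4$. The coefficient $|\hat h(\{i\})|$ is at most $2^{-|T|}$ times the number of boundary edges of direction $i$ in the subcube. Let $T(X)$ be the set of those directions in $T$ in which an edge is assigned to $X$. Averaging over $X$ in the subcube, we obtain
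\[
W(h)\le\E\sum_{i\in T(X)}|\hat h(\{i\})|\le\sqrt{W(h)}\;\E\sqrt{|T(X)|}\le\frac12\,\E\sqrt{|T(X)|}.
\]

Now put each coordinate in $T$ independently with probability $\rho$, and fix the other coordinates uniformly at random. Given $T$, the mean of $W(h)$ is the sum of $\hat f(S)^2$ over all $S$ with $|S\cap T|=1$. By concavity of the square root, it follows that
\[
\sum_{S\neq\emptyset}\hat f(S)^2\,|S|\rho(1-\rho)^{|S|-1}\le\frac{\sqrt\rho}{2}\,\E\sqrt{w(X)}.
\]
Dividing by $\rho$ and integrating over $0<\rho<2\tau$ gives
\[
\sum_{S\ne\emptyset}\hat f(S)^2\big(1-(1-2\tau)^{|S|}\big)\le\sqrt{2\tau}\;\E\sqrt{w(X)}.
\]
The left-hand side equals $\Prob(X\in\A,\ X'\notin\A)$, so \eqref{eq:cs} gives the required bound. The last statement is the case $\tau=1/2$.
\end{proof}

We turn to the growing random set $X_p$. For $a\le c$ and an interval $I=[p,q]$, define the \emph{jump probability}
\[
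J_{a,c}(I)=\Prob(X_p\notin\F_a,\ X_q\in\F_c).
\]
Note that $J_{a,a}(I)=u_a(q)-u_a(p)$. The following lemma shows that jumps are frequent when $\gamma$ is small.

\begin{lem}\label{lem:many}
Let $1\le a<c\le s-1$ and $d=s+a-c$. If $I$ is the interval of length $\eta\le1/2$ centred at $1/2$, then
\[
\frac{\eta}{2}\,(\lambda_a+\lambda_c-\lambda_d)\le J_{a,c}(I)+\gamma+3n\eta^2.
\]
\end{lem}

\begin{proof}
Write $I=[p,q]$, so that $q=1-p$, and condition on the set $T=X_p\cup\overline{X_q}$. Then $X_p$ is a uniformly random subset of $T$, and its complement in $T$ is $\overline{X_q}$. Apply Theorem~\ref{thm:tal}, on the ground set $T$, to the members of $\F_a$ and of $\F_{s-c}$ that lie inside $T$. Averaging over $T$ yields
\[
u_d(p)\le\Prob(X_p\in\F_a,\ \overline{X_q}\in\F_{s-c}).
\]
As $\F_s$ is empty, $\overline{X_q}\in\F_{s-c}$ implies $X_q\notin\F_c$. Hence
\begin{equation}\label{eq:thin}
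u_d(p)\le\Prob(X_p\in\F_a,\ X_q\notin\F_c)=u_a(p)-u_c(q)+J_{a,c}(I).
\end{equation}
On the other hand, since $c-a=s-d$ and the $e_j$ are non-negative,
\[
u_a(1/2)-u_c(1/2)-u_d(1/2)=\sum_{j=a}^{c-1}e_j-\sum_{j=d}^{s-1}e_j\le\gamma.
\]
By \eqref{eq:deriv}, $u_j(1/2\pm\eta/2)$ differs from $u_j(1/2)\pm\eta\lambda_j/2$ by at most $n\eta^2$. Substituting this into \eqref{eq:thin} proves the lemma.
\end{proof}

To bound jump probabilities from above, we shall need to move the interval slightly. Put
\[
\ell_*=\frac{10^{-5}}{\sqrt{n\log n}}.
\]

\begin{lem}\label{lem:shift}
Let $\Prob$ and $\Prob'$ be the laws of two random colourings of $[n]$, in each of which the elements receive independent and identically distributed colours. Suppose that two of the colours have probabilities $\alpha_1,\alpha_2\ge1/4$ under $\Prob$ and $\alpha_1+h,\alpha_2-h$ under $\Prob'$, where $|h|\le\ell_*$, and that every other colour has the same probability under both laws. Then $\Prob'(\Ev)\le1.001\,\Prob(\Ev)+4n^{-2}$ for every event $\Ev$.
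\end{lem}

\begin{proof}
Let $N_1$ and $N_2$ count the elements of the two colours. By Hoeffding's inequality, outside an event of $\Prob'$-probability at most $4n^{-2}$ we have $|N_i-\alpha_in|\le|h|n+\sqrt{n\log n}$ for $i=1,2$. For any such colouring, the ratio of its probabilities under $\Prob'$ and $\Prob$ is
\[
\Big(1+\frac h{\alpha_1}\Big)^{N_1}\Big(1-\frac h{\alpha_2}\Big)^{N_2}
\le\exp\Big(\frac{hN_1}{\alpha_1}-\frac{hN_2}{\alpha_2}\Big)
\le\exp\Big(8h^2n+8|h|\sqrt{n\log n}\Big)\le1.001. \qedhere
\]
\end{proof}

Our last lemma is the main step. It says that a constant proportion of the jumps across an interval are not completed within any one of its short subintervals. Let
\[
\theta_2=0.751,\qquad\theta_3=0.617,\qquad\theta_4=0.529,\qquad\theta_5=0.467.
\]
These constants are chosen so that
\begin{equation}\label{eq:theta}
1-v_m+v_m^m+0.001\le\theta_m,\qquad\text{where }(v_2,v_3,v_4,v_5)=(0.5,\,0.58,\,0.63,\,0.67).
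\end{equation}

\begin{lem}\label{lem:few}
Let $m\in\{2,3,4,5\}$, $a\ge1$, $ma\le c\le s-1$ and $b\in\{a,c\}$. Let $I\subseteq[1/2-\ell_*,1/2+\ell_*]$ be an interval of length $\ell>0$, cut into intervals $I_1,\ldots,I_R$ of length $\eta=\ell/R$. Then
\[
\sum_{h=1}^RJ_{a,c}(I_h)\le\theta_m\,J_{a,b}(I)+O\Big(\sqrt{(\ell+n\eta^2)(\lambda_a\beta_a+\lambda_b\beta_b)}+n^{-2}\Big).
\]
\end{lem}

\begin{proof}
Write $I=[p,q]$ and $I_h=[p_{h-1},p_h]$. Let $t=\ell+10^7n\eta^2$, and note that $t\le1/100$ because $\eta\le\ell\le2\ell_*$. Obtain $Z$ from $X_p$ by flipping each coordinate independently with probability $t$. For $r\in I$, define
\[
\phi_j(r)=\Prob(X_r\in\F_j\mid Z).
\]
This is a continuous function of $r$. Given $Z$, the variables $U_i$ are still independent. Since $\F_c\subseteq\F_{ma}$, repeated use of Theorem~\ref{thm:bk} gives
\begin{equation}\label{eq:power}
\phi_c(r)\le\phi_a(r)^m.
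\end{equation}

\begin{claim}\label{claim:smooth}
If $r,r'\in I$ and $|r-r'|\le\eta$, then $|\phi_c(r)-\phi_c(r')|\le0.001$.
\end{claim}

\begin{proof}
If $i\in Z$, the conditional density of $U_i$ is proportional to $1-t$ on $[0,p]$ and to $t$ on $(p,1]$. If $i\notin Z$, the two values are swapped. In both cases the normalising constant lies in $[0.49,0.51]$. So $x_i(r)=\Prob(i\in X_r\mid Z)$ satisfies $|x_i(r')-x_i(r)|\le3\eta$ and
\[
x_i(r)(1-x_i(r))\ge\frac{t(1-t)\,p(1-r)}{0.51^2}\ge\frac t3.
\]
The $\chi^2$-divergence between the conditional laws of $X_{r'}$ and $X_r$ is therefore
\[
\prod_{i=1}^n\Big(1+\frac{(x_i(r')-x_i(r))^2}{x_i(r)(1-x_i(r))}\Big)-1\le e^{27n\eta^2/t}-1\le4\cdot10^{-6}.
\]
The total variation distance is at most half the square root of this quantity.
\end{proof}

Let $\Ev$ be the event that $X_{p_{h-1}}\notin\F_a$ and $X_{p_h}\in\F_c$ for some $h$. This can hold for at most one $h$, so the sum that we wish to bound equals $\Prob(\Ev)$. Let $\Ev'$ be the event that $X_p\notin\F_a$ and $X_q\in\F_b$. Then $\Ev\subseteq\Ev'$ and $\Prob(\Ev')=J_{a,b}(I)$. Put $y=\phi_a(p)$ and $z=1-\phi_b(q)$.

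\begin{claim}\label{claim:local}
$\Prob(\Ev\mid Z)\le\theta_m\,\Prob(\Ev'\mid Z)+4y(1-y)+4z(1-z)$.
\end{claim}

\begin{proof}
We have $\Prob(\Ev\mid Z)\le\min\{1-y,1-z\}$, which suffices if $y\ge1/4$ or $z\ge1/4$. So assume that $y,z<1/4$. Then $\phi_a(p)<1/4$ and $\phi_a(q)\ge\phi_b(q)>3/4$, and hence $\phi_a(r)=v_m$ for some $r\in I$ that depends only on $Z$. Let $r'=\min\{r+\eta,q\}$.

Suppose that $\Ev$ occurs, with index $h$, and that $X_r\in\F_a$. Then $p_{h-1}<r$, so $p_h\le r'$ and $X_{r'}\in\F_c$. By Claim~\ref{claim:smooth}, \eqref{eq:power} and \eqref{eq:theta}, it follows that
\[
\Prob(\Ev\mid Z)\le1-\phi_a(r)+\phi_c(r')\le1-v_m+v_m^m+0.001\le\theta_m.
\]
Finally, $\Prob(\Ev'\mid Z)\ge1-y-z$, so $\theta_m\le\theta_m\Prob(\Ev'\mid Z)+y+z$. As $y,z<1/4$, this proves the claim.
\end{proof}

It remains to bound the means of $y(1-y)$ and $z(1-z)$. For $r\in I$, let $X_r'$ be a conditionally independent copy of $X_r$ given $Z$. Then
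\[
\E\big[\phi_j(r)(1-\phi_j(r))\big]=\Prob(X_r\in\F_j,\ X_r'\notin\F_j).
\]
Let $\tau$ be the probability that $X_r$ and $X_r'$ differ in a given coordinate. Each of them differs from $Z$ there with probability at most $t+\ell$, so $\tau\le4t$. Independently for each element, it lies in both sets with probability $r-\tau/2$, in neither with probability $1-r-\tau/2$, and in a specified one only with probability $\tau/2$. Replacing $r$ by $1/2$ in these probabilities, with $\tau$ unchanged, gives the pair $(X,X')$ of Lemma~\ref{lem:noise}. Thus Lemmas~\ref{lem:shift} and~\ref{lem:noise} imply that
\[
\E\big[\phi_j(r)(1-\phi_j(r))\big]=O\big(\sqrt{t\lambda_j\beta_j}+n^{-2}\big).
\]
The lemma follows by taking expectations in Claim~\ref{claim:local} and using this estimate for $(j,r)=(a,p)$ and $(j,r)=(b,q)$.
\end{proof}

We can now combine the lower and upper bounds on the jump probabilities.

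\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a large absolute constant, and let $c_0>0$ be sufficiently small in terms of $M$. The implicit constants below depend on neither of them. Suppose for a contradiction that $\gamma<c_0\Delta$, and put $\sigma=\gamma/s$. Set $k=3$ if $s=3$, $k=2$ if $4\le s\le7$, and $k=1$ if $s\ge8$. In each case, the definition of $\Delta$ gives
\begin{equation}\label{eq:small}
\gamma\le c_0,\qquad n\gamma\sigma^2\le c_0,\qquad \gamma\,(\sigma\sqrt n)^{k+1}\le\frac{c_0}{\sqrt{\log n}}.
\end{equation}

If $s\le8$, let $a=1$. If $s\ge9$, let $a$ minimise $\beta_a$ over the integers in $[s/18,s/9]$, of which there are $\Omega(s)$. In either case, $\beta_a=O(\sigma)$ by Lemma~\ref{lem:rank}. Write $\lambda=\lambda_a$. Since the $e_j$ are non-negative, we have $\mu(\F_a)\ge(s-a)g$ and $1-\mu(\F_a)\ge ag$, and both of these are $\Omega(1)$. So $\lambda\beta_a=\Omega(1)$ by Lemma~\ref{lem:noise}. Together with \eqref{eq:deriv}, this shows that
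\begin{equation}\label{eq:lambda}
\lambda\sigma=\Omega(1)\qquad\text{and}\qquad\sigma\sqrt n=\Omega(1).
\end{equation}
When $k>1$ we also need to control the other levels.

\begin{claim}\label{claim:levels}
If $s\le7$, then $\lambda_j\beta_j=O(\lambda\sigma)$ for all $1\le j\le s-1$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:rank}, $\beta_j\le4\gamma=O(\sigma)$, so it suffices to show that $\lambda_j=O(\lambda)$. Here $a=1$, and hence $\lambda_{s-1}=\lambda$. Let $1\le j\le s-2$, and let $I$ be the interval of length $\delta=\gamma\sigma$ centred at $1/2$. By \eqref{eq:deriv},
\[
J_{j,j+1}(I)\le J_{j+1,j+1}(I)\le\delta\lambda_{j+1}+2n\delta^2.
\]
Lemma~\ref{lem:many}, with $(j,j+1,s-1)$ in place of $(a,c,d)$, now gives
\[
\lambda_j\le\lambda_{j+1}+\lambda_{s-1}+\frac{2\gamma}{\delta}+10n\delta
=\lambda_{j+1}+\lambda+\frac{2+10n\gamma\sigma^2}{\sigma}.
\]
The last term is $O(\lambda)$ by \eqref{eq:small} and \eqref{eq:lambda}. The claim follows by downward induction on $j$.
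\end{proof}

Define
\[
\eta=M\gamma\sigma,\qquad R=\lceil M\sigma\sqrt n\,\rceil,\qquad \ell_i=R^i\eta\quad(0\le i\le k).
\]
By \eqref{eq:lambda} we have $R=O(M\sigma\sqrt n)$. So, by \eqref{eq:small},
\[
\ell_k=O\Big(M^{k+1}\,\frac{\gamma(\sigma\sqrt n)^{k+1}}{\sqrt n}\Big)=O\Big(\frac{M^4c_0}{\sqrt{n\log n}}\Big),
\]
and hence $\ell_k\le\ell_*$. Also, \eqref{eq:lambda} gives $\lambda\eta=\Omega(M\gamma)$ and $\gamma=\Omega(n^{-1/2})$, while $n\eta^2=M^2\gamma\cdot n\gamma\sigma^2\le\gamma$ by \eqref{eq:small}. Therefore
\begin{equation}\label{eq:errors}
\gamma+n\eta^2+n^{-1}=O(\lambda\eta/M).
\end{equation}
Let $I_0$ be the interval of length $\eta$ centred at $1/2$.

\begin{claim}\label{claim:jump}
If $m\in\{2,3,4,5\}$ and $ma\le c\le s-1$, then
\[
J_{a,c}(I_0)\le\big(1.001^2\,\theta_m^k+O(M^{-1/2})\big)\lambda\eta.
\]
\end{claim}

\begin{proof}
Let $I^*$ be the interval of length $\ell_k$ centred at $1/2$. For $0\le i<k$, cut $I^*$ into pieces of length $\ell_i$, and let $S_i$ be the sum of $J_{a,c}$ over these pieces. Put $S_k=J_{a,a}(I^*)$.

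For $1\le i\le k$, apply Lemma~\ref{lem:few} to each piece of length $\ell_i$, with $b=a$ if $i=k$ and with $b=c$ if $i<k$. The latter case arises only when $s\le7$, so Claim~\ref{claim:levels} and $\beta_a=O(\sigma)$ show that $\lambda_a\beta_a+\lambda_b\beta_b=O(\lambda\sigma)$ in both cases. Moreover, by \eqref{eq:lambda},
\[
\sqrt{\Big(\ell_i+\frac{n\ell_i^2}{R^2}\Big)\lambda\sigma}
=\lambda\ell_i\sqrt{\frac{\sigma}{\lambda\ell_i}+\frac{n\sigma}{\lambda R^2}}
\le\lambda\ell_i\sqrt{\frac1{M\lambda\gamma}+\frac1{M^2\lambda\sigma}}
=O(M^{-1/2}\lambda\ell_i).
\]
The term $n^{-2}$ obeys the same bound, by \eqref{eq:errors}. Summing over the pieces gives $S_{i-1}\le\theta_mS_i+O(M^{-1/2}\lambda\ell_k)$, and so
\begin{equation}\label{eq:iterate}
S_0\le\theta_m^kS_k+O(M^{-1/2}\lambda\ell_k).
\end{equation}

Next we bound $S_k$. With degrees taken in the boundary of $\F_a$, we have $u_a'(p)=\sum_{j=1}^n\Prob(\deg(X_p)\ge j)$ by \eqref{eq:deriv}. Lemma~\ref{lem:shift} thus gives $u_a'(p)\le1.001\lambda+4/n$ for all $p\in I^*$. Hence $S_k\le(1.001\lambda+4/n)\ell_k$.

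Finally, $J_{a,c}([p,q])$ is the probability of an event determined by the colouring of $[n]$ with classes $X_p$, $X_q\sm X_p$ and $\overline{X_q}$. Translating the interval only moves probability between the first and the last colour. So Lemma~\ref{lem:shift} gives $J_{a,c}(I_0)\le1.001J_{a,c}(I)+4n^{-2}$ for every piece $I$ of length $\eta$. Averaging over these pieces, we find that
\[
J_{a,c}(I_0)\le1.001\,\frac{\eta}{\ell_k}\,S_0+4n^{-2}.
\]
The claim follows from \eqref{eq:iterate}, the bound on $S_k$, and \eqref{eq:errors}.
\end{proof}

Let $c=\lfloor(s+a)/2\rfloor$ and $d=\lceil(s+a)/2\rceil$. Then $a<c\le d\le s-1$ and $c+d=s+a$. Apply Lemma~\ref{lem:many} to $I_0$ twice, the second time with $c$ and $d$ interchanged. When the two inequalities are added, $\lambda_c$ and $\lambda_d$ cancel, leaving
\begin{equation}\label{eq:final}
\lambda\eta\le J_{a,c}(I_0)+J_{a,d}(I_0)+2\gamma+6n\eta^2.
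\end{equation}
We bound both jump probabilities by Claim~\ref{claim:jump}, choosing $m$ as follows.
\begin{itemize}
\item If $s=3$, then $c=d=2a$, and $2\theta_2^3<0.85$.
\item If $4\le s\le7$, then $c\ge2a$ and $d\ge3a$, and $\theta_2^2+\theta_3^2<0.95$.
\item If $s\ge8$, then $c\ge4a$ and $d\ge5a$, and $\theta_4+\theta_5=0.996$.
\end{itemize}
As $1.001^2\cdot0.996<0.998$, in every case \eqref{eq:final} and \eqref{eq:errors} give
\[
\lambda\eta\le\big(0.998+O(M^{-1/2})\big)\lambda\eta.
\]
Since $\lambda\eta>0$ by \eqref{eq:lambda}, this is impossible when $M$ is large enough. Hence $\gamma\ge c_0\Delta$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} falls well short of Conjecture~\ref{conj:main}: for fixed $s$, our gain over $1-1/s$ still tends to zero as $n$ grows. The natural next goal is a bound of the form $(1-1/s+\varepsilon)2^n$ with $\varepsilon>0$ independent of $n$, and we have not been able to prove this for any $s$. It seems to require a further idea. Our argument changes the density of the random set by at least about $\gamma^2$, and Lemma~\ref{lem:shift} gives no control over changes larger than $n^{-1/2}$. We therefore do not expect this method to give a gain larger than $n^{-1/4}$.

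A more modest problem is to obtain the exponent $1/3$ for all $s\ge3$. The loss for $s\le7$ comes only from the size of the constants $\theta_m$, which forces us to apply Lemma~\ref{lem:few} at two or three scales instead of one. These constants come from \eqref{eq:power}, which holds for every increasing family. A stronger inequality that takes saturation into account, and is valid for all product measures, could remove the extra scales.

\end{document}
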